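\documentclass[10pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\1{{\bf 1}}
\def\0{{\bf 0}}
\def\e{{\bf e}}
\def\f{{\bf f}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\w{{\bf w}}
\def\HH{{\cal H}}

\title{A short proof of the classification of the graphs with all but two eigenvalues equal to $-2$ or $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the classification, due to Cioab\u{a}, Haemers and Vermette,
of the graphs with at most two adjacency eigenvalues outside $\{-2,0\}$.
The proof also produces a graph on twelve vertices that has to be added to their list.
\end{abstract}

\section{Introduction}

Following their work with Wong~\cite{chvw} on the eigenvalues $\pm1$,
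Cioab\u{a}, Haemers and Vermette~\cite{chv} studied the class $\HH$ of graphs
with at most two adjacency eigenvalues, counted with multiplicity, outside $\{-2,0\}$.
An isolated vertex only contributes an eigenvalue $0$, so the problem is to describe
the subclass $\HH'$ of graphs without isolated vertices.
Their answer is a list of graphs and families $G_0,\ldots,G_{12}$, whose names we keep.
Here we give a simpler proof of this classification and of its consequences for cospectrality.

The list needs one correction.
Take $K_{2,2,2,2,2}$, join a new vertex to a clique of size $5$, and attach a pendant vertex to the new vertex.
The resulting graph, which we call $G_{13}$, has spectrum $\{-2^5,\,0^5,\,5\pm\sqrt{11}\}$,
but it does not appear in~\cite{chv}.
(We refer to the arXiv version throughout. In its Case~$(iv)$ with $p=q=r=b=1$,
the solution $(a,x)=(8,4)$ of $2x=a\pm\sqrt{(a-4)^2-16}$ is overlooked.)
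We prove that $\HH'$ consists precisely of $G_0,\ldots,G_{13}$.

The difficulty lies in the connected graphs with two positive eigenvalues.
In~\cite{chv} these are found with thirteen forbidden subgraphs and a long case analysis
around an extremal coclique.
We ask instead whether the graph has {\em twins}, that is, two nonadjacent vertices with the same neighbors.
If it does, then it is a generalized line graph, and the problem becomes a small one about vectors in the plane.
If it does not, then either its complement is bipartite with a very restricted incidence matrix,
or a coclique of size $3$ determines the whole graph.
We need no table of forbidden subgraphs and no computer.
Nor do we use the classification of the graphs with least eigenvalue $-2$ (see~\cite{cgss,crs}),
or of those with two positive eigenvalues~\cite{dhhsw}.

Several ingredients come from earlier work.
From~\cite{chv} we take the matrix $A(A+2I)$, the rank bound for the rows of a coclique,
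the reduction to a bipartite complement, and the closing check in the proof of Theorem~\ref{two}.
The representation of a graph by vectors of squared length $2$ is that of
Cameron, Goethals, Seidel and Shult~\cite{cgss},
and Lemma~\ref{glg} is an application of the standard way of splitting off the unit vectors of an integral lattice
(compare~\cite{jkmt}).
Matrices like the one in~(\ref{NN}) were studied by van Dam and Spence~\cite{ds}.
All of this is proved below as far as it is needed.

Besides a theorem of Smith, stated in Section~\ref{one}, we use two textbook facts (see~\cite{bh}).
By {\em interlacing}, an induced subgraph has no more positive eigenvalues than the graph itself.
If a symmetric matrix is partitioned symmetrically into blocks with constant row sums,
then the eigenvalues of the {\em quotient matrix} formed by these row sums are eigenvalues of the matrix,
and the remaining eigenvectors can be chosen to sum to zero on every part.
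As usual, $I$, $J$ and $O$ are the identity, all-ones and zero matrices,
and $\1$ and $\0$ are the all-ones and zero vectors.
The {\em weight} of a $(0,1)$-vector is its number of ones.
We write $G+G'$ for a disjoint union, $\alpha(G)$ for the size of a largest coclique,
and $CP(k)$ for the cocktail party graph $K_{2,\ldots,2}$ with $k$ classes.

\section{Graphs in $\HH'$ with one positive eigenvalue}\label{one}

Smith~\cite{s} proved that a graph without isolated vertices has exactly one positive eigenvalue
if and only if it is complete multipartite.

\begin{thm}\label{onepos}
The graphs in $\HH'$ with one positive eigenvalue are:
\begin{itemize}
\item $G_0(\ell,m)=K_{\ell,m}$ $(\ell\geq m\geq 1)$, with spectrum $\{0^{\ell+m-2},\,\pm\sqrt{\ell m}\}$,
\item $G_1=K_{1,1,3}$, with spectrum $\{-2,\,-1,\,0^2,\,3\}$,
\item $G_2(k,m)=K_{2,\ldots,2,m}$ $(k\geq 3$ classes, $m\geq 1)$, with spectrum
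\[
\{-2^{k-2},\ 0^{k+m-2},\ k-2\pm\sqrt{(k-2)^2+2m(k-1)}\}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Let the classes have sizes $n_1\leq\cdots\leq n_k$, where $k\geq2$.
Vectors that sum to zero on each class lie in the kernel of the adjacency matrix,
and the quotient matrix has characteristic polynomial
\[
\Big(1-\sum_j\frac{n_j}{x+n_j}\Big)\prod_j(x+n_j).
\]
This gives the listed spectra.
In general, the sum runs from $+\infty$ to $-\infty$ between consecutive poles.
So the polynomial has one positive root and negative roots $-\mu_1,\ldots,-\mu_{k-1}$,
where $\mu_i=n_i$ if $n_i=n_{i+1}$, and $n_i<\mu_i<n_{i+1}$ otherwise (as in~\cite{eh}).
The graph is in $\HH'$ exactly when at most one $\mu_i$ differs from~$2$.

For $k=2$ we get $G_0(\ell,m)$, so let $k\geq3$.
If some class has size $2$, then $\mu_i=2$ means $n_i=n_{i+1}=2$.
Hence at least $k-1$ classes have size $2$, and we get $G_2(k,m)$.
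If no class has size $2$, then $\mu_i=2$ requires $n_i<2<n_{i+1}$, which holds for at most one $i$.
So $k=3$ and $\sum_j n_j/(n_j-2)=1$.
Each term equals $-1$ or exceeds $1$, and therefore the sizes are $1,1,3$.
\end{proof}

The spectra show that a graph in $\HH'$ with only one eigenvalue outside $\{-2,0\}$
is $K_{1,4}$ or $CP(k)$ with $k\geq2$.
Since every component of a graph in $\HH'$ has a positive eigenvalue,
a disconnected one consists of two such graphs.

\begin{cor}\label{disconnected}
The disconnected graphs in $\HH'$ are:
\begin{itemize}
\item $G_3=K_{1,4}+K_{1,4}$, with spectrum $\{-2^2,\,0^6,\,2^2\}$,
\item $G_4(k)=K_{1,4}+CP(k)$ $(k\geq2)$, with spectrum $\{-2^k,\,0^{k+3},\,2,\,2k-2\}$,
\item $G_5(k,\ell)=CP(k)+CP(\ell)$ $(k\geq\ell\geq2)$, with spectrum
$\{-2^{k+\ell-2},\,0^{k+\ell},\,2\ell-2,\,2k-2\}$.
\end{itemize}
\end{cor}

\section{Graphs in $\HH'$ with two positive eigenvalues}

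It remains to find the class $\HH_2'$ of connected graphs in $\HH'$ with two positive eigenvalues.
Let $G\in\HH_2'$ have order $n$ and adjacency matrix $A$.
All other eigenvalues of $A$ are $-2$ or $0$.
Hence $A+2I$ is positive semi-definite, $A+I$ is nonsingular, and
\[
E=A(A+2I)=(A+I)^2-I
\]
is positive semi-definite of rank $2$.
If $\Gamma_u$ consists of the vertex $u$ and its neighbors, then
$E_{uv}=|\Gamma_u\cap\Gamma_v|-\delta_{uv}$.
We shall use two elementary lemmas.

\begin{lem}\label{plane}
Let $M$ be positive semi-definite of rank $2$, with $M_{ab}=0$ and $M_{aa},M_{bb}>0$.
Then for all $u$ and $v$
\[
M_{uv}=\frac{M_{ua}M_{va}}{M_{aa}}+\frac{M_{ub}M_{vb}}{M_{bb}}.
\]
\end{lem}

\begin{proof}
$M$ is the Gram matrix of vectors in the plane, and those indexed by $a$ and $b$ form an orthogonal basis.
\end{proof}

\begin{lem}\label{rows}
Suppose a $(0,1)$-matrix has at least two rows, all of the same weight, and any two rows differ in exactly two positions.
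Then, up to the order of the columns, it is $[\,I\ \ J\ \ O\,]$ or $[\,J-I\ \ J\ \ O\,]$,
where the second and third blocks may be absent.
\end{lem}

\begin{proof}
View the rows as sets, and let $C\cup\{a\}$ and $C\cup\{b\}$ be two of them.
Any further row is $C\cup\{c\}$ with $c\notin C\cup\{a,b\}$, or $(C\setminus\{d\})\cup\{a,b\}$ with $d\in C$.
Rows of different kinds would differ in four positions, so at most one kind occurs.
\end{proof}

\subsection{Graphs in $\HH_2'$ with twins}

Let $H$ be a graph with vertices $1,\ldots,h$ and degrees $d_1,\ldots,d_h$,
and let $a_1,\ldots,a_h$ be nonnegative integers.
Hoffman's {\em generalized line graph} $L(H;a_1,\ldots,a_h)$ (see~\cite{crs}) arises from the line graph of $H$
by adding, for each $i$, a copy of $CP(a_i)$ that is completely joined to the edges through $i$.
Represent an edge $ij$ by $\e_i+\e_j$, and the vertices of $CP(a_i)$ by $\e_i\pm\f_{i,t}$ $(1\leq t\leq a_i)$,
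where the $\e_i$ and $\f_{i,t}$ form an orthonormal basis.
Let $R$ have these vectors as its columns.
Then the adjacency matrix $A$ of the generalized line graph satisfies
\begin{equation}\label{RR}
R^\top R=A+2I,\qquad
RR^\top=\left[\begin{array}{cc}Y&O\\O&O\end{array}\right]+2I,
\end{equation}
where $Y$ is the adjacency matrix of $H$ with its diagonal replaced by
\[
Y_{ii}=d_i+2a_i-2 .
\]

\begin{lem}\label{glg}
A connected graph with twins and least eigenvalue at least $-2$ is a generalized line graph
for which $H$ is connected and $R$ has independent rows.
\end{lem}

\begin{proof}
Write $A+2I$ as the Gram matrix of vectors $\x_v$.
If $u$ and $u'$ are twins, then $\e=(\x_u+\x_{u'})/2$ is a unit vector, and $\e^\top\x_v\in\{0,1\}$ for all $v$.
So all inner products in the lattice $\Lambda$ generated by $\e$ and the $\x_v$ are integers.
In particular, the unit vectors of $\Lambda$ are $\pm\e_1,\ldots,\pm\e_d$ for some orthonormal $\e_1,\ldots,\e_d$.

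If $\e_i^\top\x_v\neq0$, then $\e_i^\top\x_v=\pm1$, because $\|\x_v\|^2=2$.
Then $\x_v\mp\e_i$ is a unit vector of $\Lambda$, so $\x_v=\pm\e_i\pm\e_j$ for some $j\neq i$.
This applies to $v=u$, and it passes from a vertex to its neighbors.
Hence every $\x_v$ has this form.
Let $R$ have the $\x_v$ as columns, in the basis $\e_1,\ldots,\e_d$.
Its rows are independent, since the $\e_i$ lie in the span of the $\x_v$.

Suppose row $i$ contains both signs, say $\x_v=\e_i+\f$ and $\x_w=-\e_i+\f'$.
Then $\x_v^\top\x_w\geq0$ forces $\f=\f'$.
For the same reason a third column involving $\e_i$ would equal $\x_v$ or $\x_w$, which is impossible.
So the only nonzero entries in such a row are one $1$ and one $-1$.
The row of $\f$ has two equal nonzero entries, so it is not of this kind.
After changing the signs of some $\e_j$, all rows that are not of this kind are nonnegative,
and $R$ has the form described above.
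Finally, $H$ is connected because the graph is connected and $R$ has no zero row.
\end{proof}

\begin{thm}\label{twins}
The graphs in $\HH_2'$ with twins are:
\begin{itemize}
\item $G_8(k,\ell)=L(K_2;k,\ell)$ $(k\geq\ell\geq1$, $k\geq2)$, with spectrum
\[
\{-2^{k+\ell-1},\ 0^{k+\ell},\ k+\ell-1\pm\sqrt{(k-\ell)^2+1}\},
\]
\item $G_9(k)=L(K_4;k+1,0,0,0)$ $(k\geq0)$, with spectrum $\{-2^{k+3},\,0^{k+3},\,k+3\pm\sqrt{k^2+3}\}$,
\item $G_{10}=L(H;0,0,0,0,1)$, where $H$ is $K_4$ with a pendant fifth vertex,
with spectrum $\{-2^3,\,0^4,\,3\pm\sqrt2\}$,
\item $G_{11}=L(H;1,1,0,0)$, where $H$ is $K_4$ without the edge $12$,
with spectrum $\{-2^3,\,0^4,\,2,\,4\}$,
\item $G_{12}=L(K_{1,2};1,1,1)$, with spectrum $\{-2^2,\,0^4,\,1,\,3\}$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{glg}, $G=L(H;a_1,\ldots,a_h)$ with $H$ connected and $RR^\top$ nonsingular.
The eigenvalues of $RR^\top$ are then the nonzero eigenvalues of $A+2I$,
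so (\ref{RR}) shows that $Y$ is positive semi-definite of rank $2$.
Thus $h\geq2$, and since $Y$ has no zero row, $Y_{ii}\geq1$ for all $i$.

First let $H$ be complete.
If $h=2$, then $Y_{ii}=2a_i-1$, and we get $G_8(k,\ell)$.
Let $h\geq3$, and write $Y=J+D$ with $D$ diagonal and nonnegative.
The kernel of $Y$ is the intersection of the kernels of $J$ and $D$, so $D$ has exactly one nonzero entry.
At the other vertices $1=Y_{ii}=h-3+2a_i$, so $h=4$ and $a_i=0$.
This gives $G_9(k)$.

Now let $H$ have nonadjacent vertices $i$ and $j$ with a common neighbor $g$.
By Lemma~\ref{plane}, the integer $Y_{gg}$ equals $1/Y_{ii}+1/Y_{jj}$.
Therefore $Y_{ii}=Y_{jj}=c\in\{1,2\}$, and
\[
cY_{uv}=Y_{ui}Y_{vi}+Y_{uj}Y_{vj}\quad\mbox{for all }u,v.
\]
Suppose $c=2$.
Every $u\neq i,j$ is adjacent to both $i$ and $j$, because $Y_{uu}\geq1$.
Hence $Y_{uv}=1$ for all $u,v\neq i,j$, and $H$ is $K_h$ without the edge $ij$.
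Again $1=h-3+2a_u$ gives $h=4$ and $a_u=0$.
Then $a_i=a_j=1$, and we get $G_{11}$.

Suppose $c=1$.
Every $u\neq i,j$ is adjacent to $i$ or $j$, and only $g$ is adjacent to both, because $Y_{gu}\leq1$ for $u\neq g$.
So $H$ consists of two cliques, of sizes $p+1\geq q+1\geq2$ say, which meet in $g$.
Moreover $Y_{gg}=2$, and the other diagonal entries are $1$.
Thus $p+q+2a_g=4$, while the other vertices of the two cliques satisfy $p+2a_u=3$ and $q+2a_u=3$, respectively.
Hence $(p,q)=(3,1)$ or $(1,1)$, which gives $G_{10}$ and $G_{12}$.

Conversely, for $G_8(k,\ell)$ the matrix $Y$ is positive definite of order $2$.
In the other cases it is the Gram matrix of the following vectors $\y_i$, in a suitable order:
\[
\begin{array}{ll}
G_9(k):\ (1,\sqrt{2k+2}),\,(1,0),\,(1,0),\,(1,0),\quad & G_{11}:\ (1,1),\,(1,-1),\,(1,0),\,(1,0),\\[2pt]
G_{10}:\ (1,0),\,(1,0),\,(1,0),\,(1,1),\,(0,1), & G_{12}:\ (1,0),\,(1,1),\,(0,1).
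\end{array}
\]
Its nonzero eigenvalues are those of the $2\times2$ matrix $\sum_i\y_i\y_i^\top$, and (\ref{RR}) gives the spectra.
\end{proof}

\subsection{Graphs in $\HH_2'$ without twins and with $\alpha\leq2$}

\begin{thm}\label{two}
The graphs in $\HH_2'$ without twins and with $\alpha\leq2$ have the following adjacency matrices:
\begin{itemize}
\item $G_6(m):\ \left[\begin{array}{cc}J-I_m&I_m\\I_m&J-I_m\end{array}\right]$ $(m\geq3)$,
with spectrum $\{-2^{m-1},\,0^{m-1},\,m-2,\,m\}$,
\item $G_7:\ \left[\begin{array}{ccc}J-I_7&J-I_7&\0\\J-I_7&J-I_7&\1\\ \0^\top&\1^\top&0\end{array}\right]$,
with spectrum $\{-2^7,\,0^6,\,7\pm2\sqrt7\}$.
\end{itemize}
\end{thm}

\begin{proof}
For odd $\ell\geq5$, the complement of the cycle $C_\ell$ has three positive eigenvalues,
namely $\ell-3$ and twice $2\cos(\pi/\ell)-1$.
So the triangle-free complement $\overline G$ of $G$ has no induced odd cycle, and it is bipartite.
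Write its adjacency matrix as
\[
B=J-(A+I)=\left[\begin{array}{cc}O&N\\N^\top&O\end{array}\right],
\]
where $N$ is an $m\times m'$ matrix with $m\leq m'$.
Every eigenvalue of $A+I$ is $-1$ or at least $1$, so
\begin{equation}\label{BB}
\w^\top B\w\leq\|\w\|^2\quad\mbox{and}\quad\|B\w\|\geq\|\w\|\qquad\mbox{for all }\w\perp\1 .
\end{equation}
Hence $B$ has at most one eigenvalue greater than $1$, and at most one strictly between $-1$ and $1$.
The spectrum of $B$ consists of the $m$ singular values of $N$, their negatives, and $m'-m$ zeros.
It follows that $m'\leq m+1$, and that
\begin{equation}\label{NN}
NN^\top=I+\z\z^\top
\end{equation}
for some vector $\z$, which we can take nonnegative.
If $z_u=0$, then row $u$ of $N$ has a single $1$, which is alone in its column,
and this gives a pair of twins in $G$.
So $\z$ is positive, and every row has weight at least $2$.
By (\ref{NN}), two rows with $z_u=z_v$ have the same weight and differ in exactly two positions.

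We claim that $\z$ is constant.
Suppose $z_u<z_v$.
The inner product of rows $u$ and $v$ is at most the weight of row $u$, so $z_u^2<z_uz_v\leq z_u^2+1$.
These numbers are integers, so $z_uz_v=z_u^2+1$, which means that row $u$ is contained in row $v$.
Also $z_v^2=z_u^2+2+z_u^{-2}$ is an integer, so $z_u=1$ and $z_v=2$.
Thus all rows have weight $2$ or $5$, and each row of weight $2$ is contained in each row of weight $5$.
For any column of $N$, of weight $h$ say, the corresponding vertex together with $u$ and $v$ gives the principal submatrix
\[
\left[\begin{array}{ccc}
n-3&n-5&n-2-h\\ n-5&n-6&n-5-h\\ n-2-h&n-5-h&n-1-h
\end{array}\right]
\]
of $E$.
Its determinant $(n-7)(h-1)-(h+1)^2$ vanishes.
As $n\geq2m'-1\geq9$, this gives $h\geq2$ and $n-7>h+3\geq5$, whence $m'\geq7$.
Since no column is zero, the rows of weight $5$ cover all columns.
So there are at least two of these rows, and by Lemma~\ref{rows} they form $[\,I\ \ J\,]$ or $[\,J-I\ \ J\,]$.
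In the first case $N$ has a column of weight $1$, and in the second case $m'=6$.
Both are impossible, and the claim follows.

We have $m\geq2$, since otherwise $N=[\,1\ \ 1\,]$ and $G$ is disconnected.
So Lemma~\ref{rows} applies to $N$.
As $m'\leq m+1$ and the rows have weight at least $2$, there are four possibilities.

If $N=J-I$, then $m\geq3$ and $G=G_6(m)$, whose spectrum is immediate from the block form.
If $N=[\,J-I\ \ \1\,]$, then two columns of $B$ differ in just one position, contrary to~(\ref{BB}).
If $N=[\,J-I\ \ \0\,]$ or $N=[\,I\ \ \1\,]$, then $A$ has the quotient matrix
\[
\left[\begin{array}{cc}m&1\\2m&0\end{array}\right]
\quad\mbox{or}\quad
\left[\begin{array}{ccc}m-1&m-1&0\\m-1&m-1&1\\0&m&0\end{array}\right],
\]
respectively.
The first has characteristic polynomial $x^2-mx-2m$, which has a root strictly between $-2$ and $0$, so it is excluded.
The second has characteristic polynomial $f(x)=x^3-2(m-1)x^2-mx+m(m-1)$, which must vanish at $0$ or $-2$.
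Since $f(0)=m(m-1)$ and $f(-2)=m(m-7)$, we get $m=7$ and $G=G_7$.
Then $f(x)=(x+2)(x^2-14x+21)$.
The other eigenvalues of $G_7$ are $-2$ and $0$, with eigenvectors $(\y,\pm\y,0)$ for $\y\perp\1$.
\end{proof}

\subsection{Graphs in $\HH_2'$ without twins and with $\alpha\geq3$}

\begin{thm}\label{three}
There is exactly one graph in $\HH_2'$ without twins and with $\alpha\geq3$, namely
\[
G_{13}:\ \left[\begin{array}{cccc}
J-I_5&J-I_5&\0&\0\\ J-I_5&J-I_5&\1&\0\\ \0^\top&\1^\top&0&1\\ \0^\top&\0^\top&1&0
\end{array}\right],
\mbox{ with spectrum }\{-2^5,\,0^5,\,5\pm\sqrt{11}\}.
\]
\end{thm}

\begin{proof}
On a coclique, $E$ agrees with $A^2$.
So the rows of $A$ belonging to a coclique of size $3$ are linearly dependent.
They are distinct nonzero $(0,1)$-vectors, so one is a combination of the other two with positive coefficients.
A position where those two differ shows that one coefficient is $1$.
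Then their supports are disjoint, and the other coefficient is $1$ too.

Thus $G$ has a coclique $\{a,b,c\}$ whose vertices have neighborhoods $S$, $T$ and $S\cup T$, with $S\cap T=\emptyset$.
A further vertex outside $S\cup T$ would form a coclique with $a$ and $b$, and so be a twin of $c$.
Hence there is no such vertex.
Put $s=|S|=E_{aa}$ and $t=|T|=E_{bb}$, and note that $E_{ab}=0$.

Let $v\in S$ have $i$ neighbors in $S$ and $j$ in $T$.
Then $E_{va}=i+2$, $E_{vb}=j$ and $E_{vv}=i+j+2$, so Lemma~\ref{plane} gives
\[
\frac{(i+2)(i+2-s)}{s}=\frac{j(t-j)}{t}\geq0 .
\]
Therefore either $i=s-2$ and $j\in\{0,t\}$, or
\begin{equation}\label{full}
i=s-1\quad\mbox{and}\quad\frac{j(t-j)}{t}=\frac{s+1}{s}.
\end{equation}
In the latter case we call $v$ {\em full}.
The vertices of $S$ that are not full come in nonadjacent pairs.
The two vertices of a pair are not twins, so one is adjacent to all of $T$ and the other to none of $T$.
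The same holds with $S$ and $T$ interchanged.
If $S$ contains such a pair, then every vertex of $T$ has both a neighbor and a non-neighbor in $S$, and so it is full.
By symmetry we may therefore assume that all vertices of $T$ are full.

Suppose some $v\in S$ is full, with $j$ neighbors in $T$, and let $w\in T$ have $k$ neighbors in $S$.
Then $E_{vw}=j+k+1$, whereas Lemma~\ref{plane} gives $E_{vw}=(s+1)k/s+(t+1)j/t$.
So $k/s+j/t=1$.
Now (\ref{full}) reads $jk=s+1$, and symmetrically $jk=t+1$.
Hence $s=t=j+k$ and $(j-1)(k-1)=2$, that is, $s=t=5$ and $\{j,k\}=\{2,3\}$.
This holds for every choice of $v$ and $w$, so $j$ and $k$ do not depend on that choice.
If $S$ has $r\geq1$ full vertices, then counting the edges between $S$ and $T$ gives $rj\equiv5k\equiv0\pmod5$.
So $r=5$, and the same count gives $5j=5k$, a contradiction.

Thus $S$ induces $CP(s/2)$, and all vertices of $T$ are adjacent to the same clique of size $s/2$ in $S$.
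They have equal rows in the nonsingular matrix $A+I$, so $t=1$.
Equation (\ref{full}) for the vertex of $T$ becomes $s/4=2$.
So $S\cup\{a,c\}$ induces $CP(5)$, and $G=G_{13}$.

Conversely, the quotient matrix of the displayed partition has characteristic polynomial
$x(x+2)(x^2-10x+14)$.
The vectors $(\y,\pm\y,0,0)$ with $\y\perp\1$ give the eigenvalues $-2$ and $0$ four more times each.
\end{proof}

\section{Conclusions}

Theorems~\ref{onepos}, \ref{twins}, \ref{two} and~\ref{three}, together with Corollary~\ref{disconnected},
complete the classification.

\begin{thm}
A graph belongs to $\HH$ if and only if it is edgeless, or is one of $G_0,\ldots,G_{13}$
together with any number of isolated vertices.
\end{thm}

Two graphs in $\HH$ are cospectral when they have the same order and the same nonzero eigenvalues.
The additional graph does not affect the results of~\cite{chv} on this question, which we now recover.

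\begin{thm}\label{cospectral}
Two nonisomorphic graphs in $\HH'$ have the same nonzero eigenvalues, with multiplicities, if and only if
they are $K_{\ell,m}$ and $K_{\ell',m'}$ with $\ell m=\ell'm'$, or both lie in one of the following sets:
\begin{itemize}
\item $\{G_3,\,G_4(2),\,G_5(2,2)\}$,
\item $\{G_4(3),\,G_5(3,2),\,G_6(4),\,G_8(2,2),\,G_{11}\}$,
\item $\{G_4(4),\,G_5(4,2),\,G_9(1)\}$,
\item $\{G_4(k),\,G_5(k,2)\}$ with $k\geq5$,
\item $\{G_5(k+1,k),\,G_6(2k),\,G_8(k,k)\}$ with $k\geq3$,
\item $\{G_6(3),\,G_{12}\}$.
\end{itemize}
\end{thm}

\begin{proof}
For the graphs of Theorem~\ref{onepos}, the number of nonzero eigenvalues is the number $k$ of classes.
For fixed $k\geq3$ the largest eigenvalue of $G_2(k,m)$ increases with $m$, and it exceeds that of $G_1$.
So only the complete bipartite graphs give coincidences.

If there are two positive eigenvalues, then they determine the multiplicity of $-2$, because the trace is zero.
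When they are irrational, they are $c\pm\sqrt D$, with $(c,D)$ equal to
\[
(7,28),\quad(3,2),\quad(5,11),\quad(k+\ell-1,\,(k-\ell)^2+1)\quad\mbox{or}\quad(k+3,\,k^2+3).
\]
The first three pairs belong to neither family.
Within a family the pair determines the parameters, and the two families are disjoint because $k^2+2$ is never a square.
The remaining graphs, with their positive eigenvalues and orders, are:
\[
\begin{array}{lll|lll}
G_3&2,\ 2&10&G_8(k,k)&2k,\ 2k-2&4k+1\\
G_4(k)&2k-2,\ 2&2k+5&G_9(1)&6,\ 2&10\\
G_5(k,\ell)&2k-2,\ 2\ell-2&2k+2\ell&G_{11}&4,\ 2&9\\
G_6(m)&m,\ m-2&2m&G_{12}&3,\ 1&8
\end{array}
\]
The stated sets can be read off from this table.
\end{proof}

Within each set the orders are distinct, except for $G_8(2,2)$ and $G_{11}$.
These two have maximum degrees $8$ and $5$, and they form the only pair of nonisomorphic cospectral graphs in $\HH'$.
A graph in $\HH'$ has a cospectral mate exactly when another graph in $\HH'$, of no larger order,
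has the same nonzero eigenvalues.
Comparing orders gives the following.

\begin{cor}
The graphs in $\HH'$ that are not determined by their adjacency spectrum are:
\begin{itemize}
\item $K_{\ell,m}$, when $\ell m$ has a divisor $d$ with $m<d<\ell$,
\item $G_4(k)$, $G_5(k+1,k)$ and $G_8(k,k)$, for $k\geq2$,
\item $G_3$, $G_5(4,2)$, $G_{11}$ and $G_{12}$.
\end{itemize}
\end{cor}

In particular, $G_{13}$ is determined by its spectrum.

\end{document}
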